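\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\sF{{\mathscr F}}
\newcommand\sG{{\mathscr G}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\GLCT}{GLCT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the ACC for foliated log canonical thresholds}
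\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.-A. Chen proved that log canonical thresholds of foliations on surfaces and threefolds satisfy the ascending chain condition. We give a short proof which uses no foliated adjunction. On a suitable $\bQ$-factorial model, the threshold is given by an explicit formula in rank one, and it is a generalized log canonical threshold of the underlying threefold in rank two.
\end{abstract}

\maketitle

\section*{Introduction}
The log canonical threshold measures how much of a divisor can be added to a pair before the pair stops being log canonical. Many inductive arguments in birational geometry rest on the following property of these numbers. As usual, ACC and DCC stand for the ascending and the descending chain condition.

\begin{thm}[{\cite[Theorem 1.1]{HMX14}}]
Fix a dimension and DCC sets $I\subset[0,1]$ and $J\subset\bR_{>0}$. The thresholds $\lct(X,\Delta;M)$, with the coefficients of $\Delta$ in $I$ and those of $M$ in $J$, satisfy the ACC.
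\end{thm}

The minimal model program for foliations in dimension at most three \cite{McQ08,Spi20,CS21,CS25} leads to the same question with $K_X$ replaced by the canonical divisor of a foliation.

\begin{defn}
For a log canonical foliated pair $(\sF,\Delta)$ on a normal variety $X$ and an $\bR$-Cartier divisor $M\geq0$, put
\[\lct(\sF,\Delta;M)=\sup\{t\mid(\sF,\Delta+tM)\text{ is log canonical}\}.\]
We write $\LCT_{n,r}(I,J)$ for the set of real numbers obtained in this way when $X$ has dimension $n$, $\sF$ has rank $r$, and $\Delta$ and $M$ have coefficients in $I$ and $J$ respectively.
\end{defn}

Our purpose is to give a new proof of the following theorem of Chen.

\begin{thm}[{\cite[Theorem 0.5]{Che22}}]\label{main}
Let $1\leq r<n\leq3$, and let $I\subset[0,1]$ and $J\subset\bR_{>0}$ satisfy the DCC. Then $\LCT_{n,r}(I,J)$ satisfies the ACC.
\end{thm}

We deduce it from a description of the thresholds in which no foliation appears. Let $I_+$ be the set of finite sums of elements of $I$, including $0$. Let $\GLCT_n(I,J)$ be the set of generalized log canonical thresholds of Birkar and Zhang, recalled in Definition~\ref{glct}.

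\begin{thm}\label{description}
Let $1\leq r<n\leq3$, and let $c$ be a positive element of $\LCT_{n,r}(I,J)$.
\begin{enumerate}
\item If $r=1$, then $c=(1-a)/b$ for some $a\in I_+$ and $b\in J_+\setminus\{0\}$.
\item If $r=2$, then $c\in\GLCT_3(I\cup\{1\},J)$.
\end{enumerate}
\end{thm}

The proof in \cite{Che22} extracts a divisor computing the threshold and applies foliated adjunction to it. It then needs the coefficients of the different, a global ACC for foliated surfaces and an algebraicity criterion for leaves. The longest case arises in rank two, where adjunction can produce a surface pair which is not log canonical; it is settled by following a minimal model program on that surface. Later results in this direction \cite{LMX24,DLM23,Li25} also go through extraction and adjunction.

We avoid all of these steps. The foliated minimal model program is used once, to make $X$ $\bQ$-factorial and, in rank two, to make $\sF$ non-dicritical. In rank one we then differentiate the equations of the boundary along a generating vector field; this part works in every dimension. In rank two we find a resolution $Y$, with induced foliation $\sG$, on which $K_\sG-K_Y-T$ is relatively nef, where $T$ is the sum of the invariant exceptional divisors. This divisor is the nef part of a generalized pair with the same threshold. Like \cite{Che22}, we rely on the resolution theorem of Cano and on the modifications of Cascini and Spicer. Our input on varieties without foliation is the ACC of \cite{BZ16}, in place of the global ACC of \cite{HMX14}.

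Several of the ideas have precedents. The comparison of $K_\sF$ with the sum of $K_X$ and all formal separatrices comes from \cite{Spi20,CS21}. The difference of the two is non-negative on tangent curves by \cite[Lemma 2.1]{CMS26}, and a case of this appears in the rank two argument of \cite{Che22}. What we add is the removal of the non-exceptional separatrices by blow-ups, in a process reminiscent of Laufer's computation sequences \cite{Lau72}, and the passage to a generalized pair. In rank one, the link between terminal singularities and non-vanishing vector fields goes back to \cite{BM16,MP13}. For surfaces, the bound on the contact of the boundary with a leaf is in \cite[Section 2]{Che22} and \cite[Lemma 3.1]{LMX24}. See also \cite{Cor26} for a description of foliated discrepancies by tangential arcs.

Section 1 states the results we quote and reduces the problem to $\bQ$-factorial varieties. Sections 2 and 3 treat ranks one and two. Theorems~\ref{main} and \ref{description} are proved in Section 4.

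\section{Preliminaries}
All varieties are complex algebraic varieties.

\subsection{Foliations}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sF\subset T_X$ closed under the Lie bracket, and $\cO_X(-K_\sF)=\det\sF$. A \emph{foliated pair} $(\sF,\Delta)$ is given by an $\bR$-divisor $\Delta\geq0$ with $K_\sF+\Delta$ $\bR$-Cartier. On surfaces we follow \cite{Che22} in dropping the last condition and using Mumford's pullback.

Let $E$ be a prime divisor on a normal birational model $\pi\colon Y\to X$, and let $\sG=\pi^*\sF$ be the induced foliation. Set $\varepsilon(E)=0$ if $E$ is $\sG$-invariant and $\varepsilon(E)=1$ otherwise. The \emph{log discrepancy} of $E$ is
\[A(E,\sF,\Delta)=\varepsilon(E)+\ord_E\big(K_\sG-\pi^*(K_\sF+\Delta)\big).\]
The pair is \emph{log canonical} (lc) if $A(E,\sF,\Delta)\geq0$ for all $E$, exceptional or not. In that case the components of $\Delta$ are non-invariant and have coefficient at most one. A co-rank one foliation is \emph{non-dicritical} if every divisor over $X$ whose centre is a closed point is invariant.

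\begin{lem}\label{point}
Suppose that $c=\lct(\sF,\Delta;M)$ is finite. There is a closed point $x\in\Supp M$ such that, for $t\geq0$, the pair $(\sF,\Delta+tM)$ is lc near $x$ if and only if $t\leq c$.
\end{lem}
\begin{proof}
Log discrepancies are affine and non-increasing in $t$, so the pair is lc for $0\leq t\leq c$. For $t>c$, let $Z_t\subset\Supp M$ be the complement of the largest open set on which it is lc. These closed sets are non-empty and nested, so they have a common closed point by Noetherianity.
\end{proof}

We call $x$ a \emph{computing point}. Shrinking $X$ around it does not change the threshold.

\subsection{Generalized log canonical thresholds}
We need only a special case of the notion introduced in \cite{BZ16}.

\begin{defn}\label{glct}
Let $X$ be a normal $\bQ$-factorial quasi-projective variety of dimension $n$, and let $\Delta$ and $M$ be divisors with coefficients in $I$ and $J$. Let $\pi\colon Y\to X$ be a projective log resolution of $(X,\Delta+M)$, and let $N$ be a $\pi$-nef Cartier divisor on $Y$. Define $\Theta_t$ by
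\[K_Y+\Theta_t+N=\pi^*(K_X+\Delta+tM+\pi_*N).\]
If the coefficients of $\Theta_0$ are at most one, the \emph{generalized log canonical threshold} is the supremum of those $t$ for which the coefficients of $\Theta_t$ are at most one. The real numbers arising in this way form the set $\GLCT_n(I,J)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{BZ16}}]\label{BZ}
If $I\subset[0,1]$ and $J\subset\bR_{>0}$ satisfy the DCC, then $\GLCT_n(I,J)$ satisfies the ACC.
\end{thm}

\subsection{\texorpdfstring{$\bQ$}{Q}-factorial modifications}
We quote three facts. Each concerns a single foliation and asserts no uniformity.

\begin{thm}\label{quoted}\leavevmode
\begin{enumerate}
\item Let $\sF$ be a rank one foliation on a normal surface $X$, and let $x$ be a closed point. If $A(E,\sF,0)>0$ for every $E$ with centre $x$, then $X$ has at worst a cyclic quotient singularity at $x$.
\item Let $(\sF,\Delta)$ be a foliated pair of rank one or two on a normal projective threefold $X$. Suppose that the components of $\Delta$ are non-invariant and have rational coefficients at most one. Then there is a proper birational morphism $\pi\colon Y\to X$, with $Y$ normal and $\bQ$-factorial, such that $A(E,\sF,\Delta)\leq0$ for every $\pi$-exceptional prime divisor $E$. In rank two, $\pi^*\sF$ can be taken non-dicritical.
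\item Let $(\sF,\Delta)$ be an lc pair on a normal quasi-projective threefold, and let $V$ be the smallest rational affine space of divisors containing $\Delta$. Then $(\sF,\Delta')$ is an lc pair for all $\Delta'$ in an open neighbourhood of $\Delta$ in $V$.
\end{enumerate}
\end{thm}

In (1) the foliation is terminal at $x$ by \cite[Lemma 4.2]{Che23}, so \cite[Corollary I.2.2]{McQ08} applies. In rank two, (2) is the F-dlt modification \cite[Theorems 8.1 and 11.3]{CS21}. In rank one it is the foliated plt blow-up \cite[Theorem 8.4]{CS25}, whose underlying variety has quotient singularities (see \cite[Section 2.4]{LLM23}). Part (3) is \cite[Theorem 1.7]{LLM23}, a consequence of resolution of singularities. It serves only to allow real coefficients in (2).

\begin{prop}\label{reduction}
Let $1\leq r<n\leq3$. Every positive $c\in\LCT_{n,r}(I,J)$ equals $\lct(\sF,\Delta;M)$ for a rank $r$ foliation $\sF$ on a $\bQ$-factorial variety of dimension $n$, where $\Delta$ and $M$ have coefficients in $I\cup\{1\}$ and $J$, and $\sF$ is non-dicritical if $r=2$.
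\end{prop}
\begin{proof}
Start with any data $X,\sF,\Delta,M$ with threshold $c$, and replace $X$ by an affine neighbourhood of a computing point $x$. Every divisor $E$ over $X$ satisfies
\begin{equation}\label{slack}
A(E,\sF,\Delta)\geq c\,\ord_EM.
\end{equation}
If $n=2$, this gives $A(E,\sF,0)>0$ for all $E$ with centre $x$. Hence $X$ is $\bQ$-factorial near $x$ by Theorem~\ref{quoted}(1).

Let $n=3$. We first arrange the hypotheses of Theorem~\ref{quoted}(2). Choose a rational $\Delta'$ in the neighbourhood given by Theorem~\ref{quoted}(3). A non-negative affine function which vanishes at an interior point is zero, so $A(E,\sF,\Delta')=0$ implies $A(E,\sF,\Delta)=0$. Extend $\sF$ and $\Delta'$ to a normal projective compactification of $X$, and choose $m>0$ such that $m(K_\sF+\Delta')$ is integral and is Cartier at $x$. For a sufficiently ample Cartier divisor $L$, a general $G\in|L-m(K_\sF+\Delta')|$ is a non-invariant prime divisor which avoids $x$ and is not a component of $\Delta'$. Thus Theorem~\ref{quoted}(2) applies to $(\sF,\Delta'+\frac1mG)$.

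After shrinking $X$ around $x$, we obtain a $\bQ$-factorial model $\pi\colon Y\to X$ whose exceptional divisors $E_i$ satisfy $A(E_i,\sF,\Delta)=0$. By \eqref{slack} we have $\ord_{E_i}M=0$. Hence, for all $t$,
\[K_{\pi^*\sF}+\Big(\pi_*^{-1}\Delta+\sum\varepsilon(E_i)E_i\Big)+t\,\pi_*^{-1}M=\pi^*(K_\sF+\Delta+tM).\]
The data on the left have threshold $c$ and the required properties.
\end{proof}

\section{Foliations of rank one}
In this section the dimension $n$ is arbitrary.

\subsection{A criterion for log canonicity}
Let $X=\operatorname{Spec}R$ be a normal affine variety with function field $K$, and suppose that $\sF$ is generated by a vector field $\partial$. A \emph{divisorial valuation} is a positive multiple of some $\ord_E$. For such a valuation $v$, put
\[A_\partial(v)=-\inf_{g\in K^*}v(\partial g/g).\]
We claim that
\begin{equation}\label{norm}
A_\partial(\ord_E)=A(E,\sF,0).
\end{equation}
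Indeed, let $y$ be a uniformizer at the generic point of $E$. Then $\partial=y^{-e}\partial_E$, where $\partial_E$ generates the induced foliation there and $e=A(E,\sF,0)-\varepsilon(E)$. For $g=y^ku$ with $u$ a unit,
\[\partial_Eg/g=k\,\partial_Ey/y+\partial_Eu/u.\]
If $E$ is not invariant, the least order of this expression is $-1$. If $E$ is invariant, the least order is $0$, since $\partial_E$ does not vanish along $E$. This proves \eqref{norm}.

\begin{prop}\label{criterion}
Let $f_1,\dots,f_s\in R\setminus\{0\}$ vanish at a closed point $x$, where $s\geq1$, and put
\[k_i=\inf\{j\mid(\partial^jf_i)(x)\neq0\}\in\bZ_{>0}\cup\{\infty\}.\]
For positive real numbers $t_i$, the pair $(\sF,\sum t_i\dv f_i)$ is lc near $x$ if and only if $\sum k_it_i\leq1$.
\end{prop}
\begin{proof}
By \eqref{norm}, the pair is lc on an open set exactly when $\sum t_iv(f_i)\leq A_\partial(v)$ for all divisorial valuations $v$ with a centre on that set.

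Suppose that $\sum k_it_i\leq1$. Shrink $X$ so that every $\partial^{k_i}f_i$ is a unit. Applying $\partial$ lowers $v$ by at most $A_\partial(v)$, so $0\leq v(f_i)\leq k_iA_\partial(v)$. Multiplying by $t_i$ and summing gives the required inequality.

For the converse, fix an integer $q\geq1$ and a divisor $E$ with centre $x$. On $R[[z]]$ consider the Gauss valuation and the formal flow
\[W\Big(\sum g_jz^j\Big)=\min_j\{q\ord_E(g_j)+j\},\qquad\Phi=\exp(z\partial).\]
The map $\Phi$ is a ring automorphism fixing $z$. So $W\circ\Phi$ induces a valuation $v$ of $K$, given on $R$ by
\[v(g)=\min_j\{q\ord_E(\partial^jg)+j\}.\]
This formula shows that $v$ has centre $x$, that $v(f_i)\geq\min\{q,k_i\}$, and that $v(\partial g/g)\geq-1$ for $g\in R\setminus\{0\}$. The last inequality extends to $K^*$, because logarithmic derivatives are additive.

We check that $v$ is divisorial. Both $W$ and $W\circ\Phi$ are at least $j$ on $z^jR[[z]]$. By truncating power series, we see that each of them has the same residue field on $K(z)$ as on the fraction field of $R[[z]]$. These two residue fields are isomorphic via $\Phi$. That of $W$ has transcendence degree $n$ over $\bC$, as $W$ is a Gauss extension of $q\ord_E$. Restricting $W\circ\Phi$ from $K(z)$ to $K$ lowers this degree by at most one. Hence $v$ is a discrete valuation whose residue field has transcendence degree $n-1$, and it is divisorial by Zariski's lemma \cite[Lemma 2.45]{KM98}.

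If the pair is lc near $x$, we conclude that $\sum t_i\min\{q,k_i\}\leq A_\partial(v)\leq1$. Now let $q\to\infty$.
\end{proof}

\subsection{Thresholds when \texorpdfstring{$r=1$}{r=1}}
\begin{cor}\label{rankone}
Let $(\sF,\Delta)$ be an lc pair of rank one on a $\bQ$-factorial variety $X$. Suppose that $\Delta$ and $M$ have coefficients in $I$ and $J$, and that $0<c=\lct(\sF,\Delta;M)<\infty$. Then $a+cb=1$ for some $a\in I_+$ and $b\in J_+\setminus\{0\}$.
\end{cor}
\begin{proof}
Write $\Delta=\sum\delta_iD_i$ and $M=\sum\mu_iD_i$, where the $D_i$ are the components of $\Delta+M$. Shrinking $X$ around a computing point, we may write $mK_\sF=\dv g_0$ and $mD_i=\dv g_i$ for some $m>0$. Let $X'$ be the normalization of $X$ in a field generated by $m$-th roots of all the $g_i$, including $g_0$. The cover $X'\to X$ is \'etale in codimension one, so $K_\sF$ pulls back to the canonical divisor of the induced foliation. This divisor and the pullbacks of the $D_i$ are Cartier.

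The cover does not change the threshold. To see this, let $\tau\colon Y'\to Y$ be an induced finite morphism of normal birational models, and let $E'$ be a prime divisor above $E$. At the generic point of $E'$ we have $T_{Y'}(-\log E')=\tau^*T_Y(-\log E)$. Intersecting with the foliations gives $K_{\sG'}+\varepsilon(E')E'=\tau^*(K_\sG+\varepsilon(E)E)$ there. So the log discrepancy of $E'$ is that of $E$ times the ramification index.

Choose a computing point $x'\in X'$. Near $x'$ the foliation is generated by a vector field and each $D_i$ pulls back to a principal divisor. Keep only the indices $i$ for which this divisor contains $x'$. By Proposition~\ref{criterion}, for $t>0$ we have
\[t\leq c\quad\Longleftrightarrow\quad\sum k_i(\delta_i+t\mu_i)\leq1.\]
Hence the $k_i$ are finite, $\sum k_i\mu_i>0$, and $\sum k_i\delta_i+c\sum k_i\mu_i=1$.
\end{proof}

\section{Foliations of rank two on threefolds}

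\subsection{Resolution of singularities}
We isolate the one property of simple singularities that we use.

\begin{defn}
Let $\sG$ be a rank two foliation on a smooth threefold $Y$, and let $B$ be a reduced simple normal crossing divisor. We call $(\sG,B)$ \emph{adapted} if the following holds at each closed point. There are formal coordinates $x_1,x_2,x_3$ and an integer $1\leq\ell\leq3$ such that $B\subset\{x_1x_2x_3=0\}$ and the conormal sheaf $N_\sG^*$ is generated by
\[\theta=x_1\cdots x_\ell\,\omega,\qquad\omega=\sum_{i=1}^\ell a_i\frac{dx_i}{x_i}+\eta.\]
Here the formal functions $a_i$ and the formal $1$-form $\eta$ have no poles, and
\begin{itemize}
\item[$(*)$] for every non-zero $(m_1,\dots,m_\ell)\in\bZ_{\geq0}^\ell$, the function $\sum m_ia_i$ is a unit times a monomial in those $x_j$ with $j\leq\ell$ and $m_j=0$.
\end{itemize}
We call the formal surfaces $\{x_i=0\}$, $i\leq\ell$, the \emph{separatrices} at the point.
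\end{defn}

By $(*)$ the sum $a_1+\dots+a_\ell$ is a unit. In particular some $a_i$ is a unit.

\begin{thm}[{\cite{Can04}; see \cite[Section 2.4]{CS21}}]\label{cano}
Let $\sF$ be a rank two foliation and $D$ a divisor on a normal quasi-projective threefold $X$. Every projective birational model of $X$ is dominated by a projective log resolution $\pi\colon Y\to X$ of $(X,D)$ such that $(\pi^*\sF,B)$ is adapted, where $B=\operatorname{Exc}(\pi)\cup\Supp\pi_*^{-1}D$.
\end{thm}

Indeed, Cano obtains $\eta=0$ and one of two normal forms, with constants $\lambda_i$. In the first, $a_i=\lambda_i$, and no non-trivial combination of the $\lambda_i$ with coefficients in $\bZ_{\geq0}$ vanishes. In the second,
\[a_i=p_i+\lambda_i\psi(x_1^{p_1}\cdots x_\ell^{p_\ell}),\]
where $0\neq(p_i)\in\bZ_{\geq0}^\ell$, the series $\psi\neq0$ has no constant term, and the $\lambda_i$ with $p_i=0$ satisfy the same non-vanishing condition. In the first form, and in the second when $\sum m_ip_i>0$, the function $\sum m_ia_i$ is a unit. Otherwise it is a unit times a power of $x_1^{p_1}\cdots x_\ell^{p_\ell}$. So $(*)$ holds.

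\begin{lem}\label{local}
Let $(\sG,B)$ be adapted, and let $T$ be the sum of the invariant components of $B$.
\begin{enumerate}
\item At each point, $\Sing\sG$ is the union of the pairwise intersections of the separatrices. A component of $B$ through the point is invariant exactly when it is a separatrix.
\item The pair $(\sG,B-T)$ is lc.
\item Let $\beta\colon Y'\to Y$ be the blow-up of a smooth irreducible component $C\subset B$ of $\Sing\sG$, and let $\sG'=\beta^*\sG$. Then the exceptional divisor is invariant, $K_{\sG'}=\beta^*K_\sG$, and $(\sG',\beta^{-1}(B))$ is adapted. The separatrices on $Y'$ are the branches of the preimages of those on $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The value of $\theta$ on the vector field $\sum_{i\leq\ell}x_i\,\partial/\partial x_i$ is a unit times $x_1\cdots x_\ell$. So the zeros of $\theta$ lie on the separatrices, and $\{x_j=0\}$ is not invariant for $j>\ell$. For $i\leq\ell$ we have
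\[\theta\equiv a_i\,\frac{x_1\cdots x_\ell}{x_i}\,dx_i\pmod{x_i}.\]
By $(*)$, $a_i$ is a unit times a monomial in the $x_j$ with $j\leq\ell$ and $j\neq i$. Both claims follow.

(2) Let $P$ be a prime divisor on a smooth birational model $g\colon W\to Y$. We work formally at a general point of $P$ and at its image $y$. Put $m_i=\ord_Pg^*x_i$ for $i=1,2,3$.

If $(m_1,\dots,m_\ell)\neq0$, then $g^*\omega$ has a logarithmic pole along $P$ with residue $g^*(\sum_{i\leq\ell}m_ia_i)|_P$. This residue is non-zero by $(*)$, so $P$ is invariant.

If $(m_1,\dots,m_\ell)=0$, then $g(P)\not\subset\Sing\sG$. Since $y$ is general in $g(P)$, we have $\ell=1$. The function $g^*x_1|_P$ is non-zero and is not a unit, so the restriction of $g^*\omega$ to $P$ has a pole. In particular this restriction is non-zero, and $P$ is not invariant.

In both cases $\ord_Pg^*\theta=\sum_{i\leq\ell}m_i-1+\varepsilon(P)$. As $N_\sG^*=\cO_Y(K_Y-K_\sG)$, we obtain
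\begin{equation}\label{disc}
A(P,\sG,0)=1+\ord_PK_{W/Y}-\sum_{i\leq\ell}m_i.
\end{equation}
The pullback of $dx_1\wedge dx_2\wedge dx_3/(x_1x_2x_3)$ has at most a simple pole along $P$, so $1+\ord_PK_{W/Y}\geq m_1+m_2+m_3$. Therefore $A(P,\sG,0)\geq\sum_{i>\ell}m_i\geq\ord_P(B-T)$.

(3) Locally we may assume that $C=\{x_1=x_2=0\}$. The exceptional divisor has $(m_1,m_2,m_3)=(1,1,0)$. So it is invariant, and \eqref{disc} gives $K_{\sG'}=\beta^*K_\sG$.

By symmetry it remains to look at the chart $x_2=x_1u$, where the first two terms of $\omega$ become
\[(a_1+a_2)\frac{dx_1}{x_1}+a_2\frac{du}{u}.\]
At a point with $u\neq0$ we absorb the second term into $\eta$. Condition $(*)$ for a vector $(m_1,m_2,m_3)$ on $Y'$ follows from $(*)$ for $(m_1,m_1+m_2,m_3)$ on $Y$. Here $m_2=0$ if $u\neq0$, and $m_3$ is omitted if $\ell=2$. By the computation in (1), the product of $\beta^*\omega$ with the equations of the new separatrices has no zeros in codimension one. It therefore generates $N_{\sG'}^*$.
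\end{proof}

\subsection{The nef part}
\begin{prop}\label{nef}
Let $\sF$ be a non-dicritical rank two foliation on a $\bQ$-factorial quasi-projective threefold $X$. Let $D$ be a divisor and $x$ a closed point. After shrinking $X$ around $x$, the resolution in Theorem~\ref{cano} can be chosen so that
\[N=K_\sG-K_Y-T\]
is $\pi$-nef, where $\sG=\pi^*\sF$ and $T$ is the sum of the invariant components of $B$.
\end{prop}
\begin{proof}
Start with a resolution dominating the blow-ups of $x$ and of $\Sing\sF$. Then
\begin{equation}\label{inT}
\pi^{-1}(x)\cup\Sing\sG\subset T.
\end{equation}
Indeed, $\pi^{-1}(x)$ is a divisor, and it is invariant because $\sF$ is non-dicritical. Each component of $\Sing\sG$ lies in an exceptional divisor, which is invariant by Lemma~\ref{local}(1).

By \eqref{inT}, at each point at most one separatrix $S$ is not contained in $T$. Call a component of $\Sing\sG$ a \emph{trace curve} if it lies in only one component of $T$. Locally the union of the trace curves is $S\cap T$, and it is empty if there is no such $S$. In particular each trace curve is smooth and lies in exactly one component of $B$.

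\smallskip
\emph{Step 1. If a curve $C\subset\pi^{-1}(x)$ is not a trace curve, then $N\cdot C\geq0$.}

At a general point of $C$, either $\ell=1$, or $\ell=2$ and $C$ lies in two components of $T$. In both cases $T=\{x_1\cdots x_\ell=0\}$ and every separatrix contains $C$. So the line bundle
\[\cO_Y(-N)=N_\sG^*(T)\subset\Omega_Y^1(\log T)\]
is generated at this point by $\omega$. Choose $i$ such that $a_i$ is a unit. The residue along the component $\{x_i=0\}$ of $T$ restricts to a non-zero map $\cO_Y(-N)|_C\to\cO_C$. Hence $N\cdot C\geq0$.

\smallskip
\emph{Step 2. After finitely many blow-ups of trace curves, $N$ is nef on $\pi^{-1}(x)$.}

Since $X$ is $\bQ$-factorial, some effective exceptional divisor is $\pi$-anti-ample \cite[Lemma 2.62]{KM98}. Taking a multiple, we find an effective exceptional Cartier divisor $H$ such that $N-H$ is $\pi$-nef. We use induction on the non-negative integer
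\[h=\sum_{C\text{ a trace curve}}\mult_CH.\]

Suppose that $N\cdot C<0$ for a curve $C\subset\pi^{-1}(x)$. By Step 1, $C$ is a trace curve. Moreover $H\cdot C\leq N\cdot C<0$, so $\mult_CH\geq1$. Let $\beta\colon Y'\to Y$ be the blow-up of $C$, with exceptional divisor $P$. By Lemma~\ref{local}(3), $Y'$ is again an adapted resolution satisfying \eqref{inT}, and
\[K_{\sG'}=\beta^*K_\sG,\qquad K_{Y'}=\beta^*K_Y+P,\qquad T'=\beta^*T.\]
Thus $N'=\beta^*N-P$. The divisor $H'=\beta^*H-P$ is effective and exceptional over $X$, and $N'-H'=\beta^*(N-H)$ is nef over $X$.

At each of its points, $C$ is a Cartier divisor on the separatrix $S$. So the strict transform $S'$ maps isomorphically onto $S$, and $S'\cap T'$ maps isomorphically onto $S\cap T$. Hence $\beta$ induces a bijection of trace curves. The trace curve above $C$ lies in no exceptional divisor other than $P$, so $H'$ has multiplicity $\mult_CH-1$ along it. The other multiplicities do not change. Thus $h$ drops by one, and the process stops.

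\smallskip
\emph{Step 3. After shrinking $X$, the divisor $N$ is $\pi$-nef.}

Shrink $X$ so that every exceptional divisor $E$ maps onto $x$ or onto a curve through $x$. In the second case let $E\to Z$ be the Stein factorization. Shrinking further, we may assume that its fibres over $X\setminus\{x\}$ are smooth. A contracted curve outside $\pi^{-1}(x)$ is then a whole fibre of some $E\to Z$. The degree of $N$ on it equals the degree on a fibre over $x$, which is non-negative by Step 2.
\end{proof}

\subsection{Thresholds when \texorpdfstring{$n=3$ and $r=2$}{n=3 and r=2}}
\begin{cor}\label{ranktwo}
Let $(\sF,\Delta)$ be an lc pair of rank two on a $\bQ$-factorial threefold $X$, with $\sF$ non-dicritical. Suppose that $\Delta$ and $M$ have coefficients in $I$ and $J$, and that $0<c=\lct(\sF,\Delta;M)<\infty$. Then $c\in\GLCT_3(I,J)$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{nef} to $D=\Delta+M$ on an affine neighbourhood of a computing point. Since $c>0$, no component of $D$ is invariant. Hence $T$ is exceptional, and $\pi_*N=K_\sF-K_X$.

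For $t\geq0$ write $K_\sG+\Gamma_t=\pi^*(K_\sF+\Delta+tM)$, where $\Gamma_t$ is supported on $B$. The same equation reads
\[K_Y+(T+\Gamma_t)+N=\pi^*(K_X+\Delta+tM+\pi_*N).\]
So $\Theta_t=T+\Gamma_t$ in the notation of Definition~\ref{glct}. If $(\sF,\Delta+tM)$ is lc, then $\Gamma_t\leq B-T$ by definition, and the converse holds by Lemma~\ref{local}(2). This inequality says exactly that the coefficients of $\Theta_t$ are at most one. The two thresholds therefore agree.
\end{proof}

\section{Proof of the ACC for LCT}
\begin{proof}[Proof of Theorem~\ref{description}]
Represent $c$ as in Proposition~\ref{reduction}. If $r=2$, apply Corollary~\ref{ranktwo} with $I\cup\{1\}$ in place of $I$. If $r=1$, Corollary~\ref{rankone} gives $a+cb=1$ with $a\in(I\cup\{1\})_+$ and $b\in J_+\setminus\{0\}$. As $a<1$, we have $a\in I_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to consider positive thresholds. For $r=2$, the result follows from Theorems~\ref{description} and \ref{BZ}.

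For $r=1$, suppose that $c_j=(1-a_j)/b_j$ is a strictly increasing sequence of positive numbers, with $a_j\in I_+$ and $b_j\in J_+\setminus\{0\}$. The finite sums of elements of a DCC set of non-negative numbers again form a DCC set. So, after passing to a subsequence, both $a_j$ and $b_j$ are non-decreasing. Then $c_j$ is non-increasing, a contradiction.
\end{proof}

\begin{rmk}
In \cite{Che22}, Theorem~\ref{main} is reached through a finiteness statement for the coefficients of an lc pair $(\sF,D)$ whose components all contain an lc centre. We neither use that statement nor reprove it in general. For a $\bQ$-Cartier component $D_1$ with coefficient $d_1$, it follows from Theorem~\ref{main}: the number $d_1=\lct(\sF,D-d_1D_1;D_1)$ lies in $I\cap\LCT_{n,r}(I,\{1\})$, and this set is finite because it satisfies both chain conditions.
\end{rmk}

\end{document}
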